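\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\ee}{\boldsymbol{\varepsilon}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\hb}{\hat{\bb}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that ridge regression is\\ nearly minimax over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dicker (2016) proved a finite-sample bound on the difference between the risk of ridge regression and the minimax risk over a sphere in the Gaussian linear model. We give a short proof of his theorem, with the same hypotheses and constants. It consists of one integration by parts on the sphere and one application of Jensen's inequality, and it covers the cases $d\le n$ and $d>n$ together. The Bessel function estimates and Fisher information inequalities behind the original proof are not needed. The argument also gives a bound that is free of the condition number of the design. For bounded radii this bound is $O(n^{-1})$ whenever $d/n\to\rho\in(0,\infty)$, including $\rho=1$.
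\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe an $n\times d$ matrix of predictors $X$ and a response vector
\begin{equation}\label{lm}
\y=X\bb+\ee,
\end{equation}
where $\ee\in\R^n$ is noise, and that we wish to estimate $\bb\in\R^d$ knowing only its length. The main theorem of Dicker \cite[Theorem 2]{D16} says that ridge regression is then nearly minimax when $d$ is large. The purpose of this paper is to prove that theorem directly.

\subsection{Statement of problem}

The entries of $X$ and $\ee$ are taken to be independent $N(0,1)$ variables. An estimator $\hb=\hb(\y,X)$ has risk
\[
R(\hb,\bb)=E_{\bb}\|\hb-\bb\|^2,
\]
where the norm is Euclidean and the average is over both $X$ and $\ee$. With $S^{d-1}(\tau)=\{\bb\in\R^d:\|\bb\|=\tau\}$, the minimax risk is
\[
r(\tau)=\inf_{\hb}\ \sup_{\bb\in S^{d-1}(\tau)}R(\hb,\bb),
\]
all measurable estimators being allowed. The problem is to bound the amount by which the risk of ridge regression exceeds $r(\tau)$.

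\subsection{Overview of results}

\emph{Section \ref{sec:ridge}: Ridge regression.} We define the oracle ridge estimator and note that its error is a linear function of the score of the Gaussian-prior posterior.

\emph{Section \ref{sec:bayes}: An equivalent Bayes problem.} By symmetry, the excess risk of ridge regression is its mean squared distance from the posterior mean under the uniform prior on the sphere. Theorem \ref{main}, which is Dicker's theorem, bounds this distance. Proposition \ref{explicit} adds bounds that depend only on $n$, $d$ and $\tau$.

Appendices A and B contain the complete proof of Theorem \ref{main}. Its ingredients are the divergence theorem, Jensen's inequality and two moments of the beta distribution. Appendix C proves Proposition \ref{explicit} and is not needed for the theorem. The results of \cite{D16} on random matrix approximation and on adaptation to an unknown radius are separate from its main theorem, and we do not revisit them.

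\subsection{Relationship to existing work}

Marchand \cite[Theorem 3.1]{M93} proved the corresponding inequality for a normal mean with covariance proportional to the identity, by calculations with modified Bessel functions. Dicker \cite{D12,D16} obtained Theorem \ref{main} from Marchand's inequality. He passes to a sequence model, turns Bayes risk into Fisher information by Brown's identity \cite{B71}, splits off an isotropic part of the noise, and applies a matrix form of Stam's inequality \cite{S59,Z98}. A further reduction handles $d>n$. We know of no other proof of the theorem. Our proof uses none of these three results, and it gives Marchand's inequality as a special case. We do keep three elementary ideas from \cite{D16}: the reduction to the uniform prior, the projection onto the row space of $X$, and the use of an inverse moment of the length of that projection.

Among later papers, the closest is by Liu and Yu \cite[Lemma 13]{LY26}. They compare the posterior means under the spherical and Gaussian priors by viewing the first posterior as the second conditioned on its norm. Their conclusion is an asymptotic bound in probability, whereas Theorem \ref{main} is a finite-sample risk bound with explicit constants. Pathak, Wainwright and Xiao \cite{PWX} bound the minimax risk over solid ellipsoids for general random designs. A lower bound over a ball does not by itself give one over its boundary.

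The integration by parts formula that we use is classical. Identities of this kind underlie the estimators of Mardia, Kent and Laha \cite{MKL} and of Fischer, Gaunt and Swan \cite{FGS} for the Fisher--Bingham family, to which the spherical posterior belongs. Finding a posterior mean by integrating the posterior score goes back at least to Diaconis and Ylvisaker \cite{DY79}, and Ley, Reinert and Swan \cite{LRS} compare posteriors under different priors through Stein identities. Integration by parts in the parameter is also the basis of the van Trees inequality; see Gill and Levit \cite{GL95} and, for manifolds, Jupp \cite{J10}. Our contribution is the representation \eqref{key} below, together with the observation that its second moment already gives Dicker's constants.

\subsection{Distributional assumptions}

Normality of $\ee$ is used to make the likelihood score equal to $X^T\ee$. Of the design, the proof of Theorem \ref{main} requires only that $X$ be independent of $\ee$, have full rank almost surely, and have the same law as $XU$ for every orthogonal $U$. Normality of $X$ is used for the moment calculations in Appendix C.

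\section{Ridge regression}\label{sec:ridge}

For $\tau>0$ put $\lambda=d/\tau^2$. The oracle ridge estimator is
\[
\hb_r=(X^TX+\lambda I_d)^{-1}X^T\y .
\]
By \eqref{lm}, its error is
\begin{equation}\label{err}
\hb_r-\bb=(X^TX+\lambda I_d)^{-1}(X^T\ee-\lambda\bb).
\end{equation}
The last factor is the gradient at $\bb$ of the log posterior density under the prior $N(0,\lambda^{-1}I_d)$.

For context, the risk of $\hb_r$ on $S^{d-1}(\tau)$ is $E\tr\{(X^TX+\lambda I_d)^{-1}\}$. If $\tau$ is fixed, $n\to\infty$ and $d/n\to\rho\in(0,\infty)$, this risk converges to
\begin{equation}\label{limit}
\frac1{2\rho}\Bigl[\tau^2(\rho-1)-\rho+\sqrt{\{\tau^2(\rho-1)-\rho\}^2+4\rho^2\tau^2}\Bigr]
\end{equation}
by the Mar\v{c}enko--Pastur law \cite[Proposition 1 and Corollary 2]{D16}. Neither of these two facts is used in our proofs.

\section{An equivalent Bayes problem}\label{sec:bayes}

\subsection{The uniform prior and equivariance}

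Let $\pi$ be the uniform distribution on $S^{d-1}(\tau)$, and write $E_\pi$ for expectation when $\bb\sim\pi$ is independent of $(X,\ee)$. The posterior mean is
\begin{equation}\label{post}
\hb_S=E_\pi(\bb\mid\y,X)
=\frac{\int\mathbf b\,e^{-\|\y-X\mathbf b\|^2/2}\,d\pi(\mathbf b)}
{\int e^{-\|\y-X\mathbf b\|^2/2}\,d\pi(\mathbf b)} .
\end{equation}
Both $\hb_r$ and $\hb_S$ are equivariant, meaning that
\begin{equation}\label{equi}
\hb(\y,XU)=U^T\hb(\y,X)\qquad\text{for every orthogonal }U.
\end{equation}
For $\hb_r$ this is immediate. For $\hb_S$, replace $\mathbf b$ by $U^T\mathbf b$ in \eqref{post}. The following standard consequence is proved in Appendix A.

\begin{prop}\label{reduce}
For $\tau>0$ and $\bb\in S^{d-1}(\tau)$, we have $R(\hb_S,\bb)=r(\tau)$ and
\[
\Delta:=R(\hb_r,\bb)-R(\hb_S,\bb)=E_\pi\|\hb_r-\hb_S\|^2 .
\]
\end{prop}

\subsection{Near optimality of ridge regression}

\begin{thm}[Dicker {\cite[Theorem 2]{D16}}]\label{main}
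Let $n>2$, $\tau\ge0$ and $\bb\in S^{d-1}(\tau)$. Put $m=\min\{d,n\}$, and let $s_1\ge\dots\ge s_m$ be the $m$ largest eigenvalues of $n^{-1}X^TX$, which are positive almost surely.
\begin{enumerate}
\item[\textup{(a)}] For $d\le n$,
\[
0\le R(\hb_r,\bb)-R(\hb_S,\bb)\le
\frac1dE\Bigl[\frac{s_1}{s_d}\tr\Bigl\{\Bigl(X^TX+\frac d{\tau^2}I_d\Bigr)^{-1}\Bigr\}\Bigr].
\]
\item[\textup{(b)}] For $d>n$,
\begin{align*}
0\le R(\hb_r,\bb)-R(\hb_S,\bb)\le{}&
\frac1nE\Bigl[\frac{s_1}{s_n}\tr\Bigl\{\Bigl(XX^T+\frac d{\tau^2}I_n\Bigr)^{-1}\Bigr\}\Bigr]\\
&+\frac{2(d-n)}{\tau^2(n-2)}E\Bigl[\tr\Bigl\{\Bigl(XX^T+\frac d{\tau^2}I_n\Bigr)^{-2}\Bigr\}\Bigr].
\end{align*}
\end{enumerate}
\end{thm}

At $\tau=0$, both estimators and the right-hand sides are read as zero, and there is nothing to prove. We assume $\tau>0$ from now on.

The proof is in Appendix B, and its idea is easiest to see when $d\le n$. The difference $\hb_r-\hb_S$ is the posterior expectation of \eqref{err}. Integration by parts on the sphere shows that, in this expectation, the component of $X^T\ee$ tangent to the sphere cancels all but a fraction $1/d$ of $\lambda\bb$. With $\uu=\bb/\tau$, what is left is
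\[
\hb_r-\hb_S=(X^TX+\lambda I_d)^{-1}E_\pi\bigl\{\uu\,(\uu^TX^T\ee-1/\tau)\bigm|\y,X\bigr\}.
\]
Only one of the $d$ directions of the noise remains, and Jensen's inequality yields the factor $1/d$. The same calculation with $X$ a fixed multiple of $I_d$ gives Marchand's inequality, which says that the excess risk is then at most $1/d$ times the risk of $\hb_r$.

The upper bounds in Theorem \ref{main} are infinite when $|n-d|\le1$, as noted in \cite{D12}. In our proof the ratio $s_1/s_m$ enters only at the last step. Stopping earlier gives the next result.

\begin{prop}\label{explicit}
Let $n>2$, $\tau>0$ and $N=\max\{d,n\}$.
\begin{enumerate}
\item[\textup{(a)}] For every $d$, we have $\Delta\le N\tau^4/d^2+3\tau^2/d$.
\item[\textup{(b)}] If $|n-d|>3$, then $\Delta\le4N^2/(|n-d|-3)^3$.
\end{enumerate}
\end{prop}

Thus $\Delta=O(n^{-1})$ when $d/n\to\rho\in(0,\infty)$. This holds uniformly in all $\tau$ if $\rho\ne1$, and uniformly in bounded $\tau$ if $\rho=1$. In particular, ridge regression is asymptotically minimax, and $r(\tau)$ converges to \eqref{limit}.

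\section*{Appendix A}

\begin{proof}[Proof of Proposition \ref{reduce}]
If $\hb$ satisfies \eqref{equi} and $U$ is orthogonal, then
\[
R(\hb,U\bb)=E\|\hb(XU\bb+\ee,XU)-\bb\|^2=R(\hb,\bb),
\]
because $XU$ has the law of $X$. So the risks of $\hb_r$ and $\hb_S$ are constant on the sphere and equal their averages under $\pi$. For any estimator $\hb$, conditioning on $(\y,X)$ gives
\[
E_\pi\|\hb-\bb\|^2=E_\pi\|\hb_S-\bb\|^2+E_\pi\|\hb-\hb_S\|^2 .
\]
The maximum risk of $\hb$ is at least the left-hand side, so $\hb_S$ is minimax. Taking $\hb=\hb_r$ gives the formula for $\Delta$.
\end{proof}

\section*{Appendix B}

We first record the integration by parts formula.

\begin{lemma}\label{ibp}
Let $m\ge1$, let $\uu$ be uniform on $S^{m-1}(1)$, and let $f:\R^m\to\R$ be continuously differentiable. For every $\ell>0$,
\[
E\{\nabla f(\ell\uu)\}
=E\Bigl[\uu\Bigl\{\uu^T\nabla f(\ell\uu)+\frac{m-1}{\ell}f(\ell\uu)\Bigr\}\Bigr].
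\]
\end{lemma}

\begin{proof}
In polar coordinates, the divergence theorem on the ball of radius $\ell$ reads
\[
\int_0^\ell t^{m-1}E\{\nabla f(t\uu)\}\,dt=\ell^{m-1}E\{\uu f(\ell\uu)\}.
\]
Differentiate in $\ell$ and divide by $\ell^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduce}, it suffices to bound $\Delta=E_\pi\|\hb_r-\hb_S\|^2$ from above. Let $\bb\sim\pi$, fix $X$ of rank $m$, and write $E_X$ for expectation given $X$. Write $X^TX=VAV^T$, where $A=\operatorname{diag}(ns_1,\dots,ns_m)$ and $V$ is $d\times m$ with orthonormal columns. Put
\[
M=(A+\lambda I_m)^{-1},\qquad \bxi=V^TX^T\ee,\qquad \bth=V^T\bb=L\uu,\quad\text{where }L=\|\bth\|.
\]
Then $\bxi\sim N(0,A)$, $\uu$ is uniform on $S^{m-1}(1)$, and $\bxi$, $\uu$ and $L$ are independent.

We will need the second moment $v$ of
\[
h=\frac{m-1}{L}-\lambda L .
\]
If $d\le n$, then $L=\tau$ and $h=-1/\tau$, so $v=\tau^{-2}$. If $d>n$, then $L^2/\tau^2$ has the $\mathrm{Beta}\{n/2,(d-n)/2\}$ distribution. Its mean is $n/d$, and its reciprocal has mean $(d-2)/(n-2)$. Hence in this case
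\begin{equation}\label{v}
v=\frac1{\tau^2}\Bigl\{\frac{(n-1)^2(d-2)}{n-2}-2(n-1)d+nd\Bigr\}
=\frac1{\tau^2}+\frac{(2n-3)(d-n)}{\tau^2(n-2)} .
\end{equation}

\emph{Integration by parts.} Since $\y=XV\bth+\ee$, the likelihood of $\bth$ is $f(\bt)=e^{-\|\y-XV\bt\|^2/2}$, and $\nabla f(\bth)=\bxi f(\bth)$. For fixed $\y$, apply Lemma \ref{ibp} to $f$ and average over $\ell$ with respect to the law of $L$. All terms are integrable, since $L\le\tau$ and $E_X(L^{-2})<\infty$. Dividing by the prior mean of $f$, we get from Bayes' formula that
\[
E_X(\bxi\mid\y)=E_X\Bigl\{\uu\Bigl(\uu^T\bxi+\frac{m-1}L\Bigr)\Bigm|\y\Bigr\}.
\]
By \eqref{err}, $V^T(\hb_r-\bb)=M(\bxi-\lambda L\uu)$. Taking the expectation given $\y$ therefore yields
\begin{equation}\label{key}
V^T(\hb_r-\hb_S)=E_X\bigl\{M\uu\,(\uu^T\bxi+h)\bigm|\y\bigr\}.
\end{equation}

\emph{Jensen's inequality.} The orthogonal matrix $U=2VV^T-I_d$ satisfies $XU=X$. By \eqref{equi} it fixes both estimators, so they lie in the range of $V$, and the left-hand side of \eqref{key} has norm $\|\hb_r-\hb_S\|$. Apply Jensen's inequality to \eqref{key}, average over $\y$, and use the independence of $\bxi$, $\uu$ and $L$:
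\begin{equation}\label{jensen}
E_X\|\hb_r-\hb_S\|^2\le E_X\bigl\{\|M\uu\|^2(\uu^T\bxi+h)^2\bigr\}
=E_X\bigl\{\|M\uu\|^2(\uu^TA\uu+v)\bigr\}.
\end{equation}
Now $\uu^TA\uu\le ns_1$ and $E_X\|M\uu\|^2=\tr(M^2)/m$. Also $ns_1+\tau^{-2}\le(s_1/s_m)(ns_j+\lambda)$ for every $j\le m$, because $\tau^{-2}\le\lambda$. Averaging over $X$, we obtain
\[
\Delta\le\frac1mE\bigl\{(ns_1+v)\tr(M^2)\bigr\}
\le\frac1mE\Bigl\{\frac{s_1}{s_m}\tr(M)\Bigr\}+\frac{v-\tau^{-2}}m\,E\tr(M^2).
\]
If $d\le n$, then $A$ has the eigenvalues of $X^TX$ and the last term vanishes, which proves (a). If $d>n$, then $A$ has the eigenvalues of $XX^T$, and (b) follows from \eqref{v} because $2n-3\le2n$.
\end{proof}

\section*{Appendix C}

\begin{proof}[Proof of Proposition \ref{explicit}]
We keep the notation of Appendix B. The fourth moments of $\uu$ are $E(u_i^2u_j^2)=(1+2\delta_{ij})/\{m(m+2)\}$, so
\[
E_X\bigl(\|M\uu\|^2\,\uu^TA\uu\bigr)
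=\frac{\tr(A)\tr(M^2)+2\tr(AM^2)}{m(m+2)}\le\frac{\tr(A)\tr(M^2)}{m^2}.
\]
The last step is Chebyshev's sum inequality $m\tr(AM^2)\le\tr(A)\tr(M^2)$, which applies because the diagonals of $A$ and $M^2$ are oppositely ordered. Since $n\ge3$, the formulas for $v$ give $v\le3\lambda$. Thus \eqref{jensen} implies
\begin{equation}\label{avg}
\Delta\le\frac1{m^2}E\{\tr(A)\tr(M^2)\}+\frac{3\lambda}mE\tr(M^2).
\end{equation}
Part (a) follows from $\tr(M^2)\le m/\lambda^2$ and $E\tr(A)=mN$.

For (b), let $k=N-m>3$. The matrix $A$ has the eigenvalues of an $m\times m$ Wishart matrix with $N$ degrees of freedom and identity scale. Its inverse moments are (von Rosen \cite{vR88})
\[
E\tr(A^{-1})=\frac m{k-1},\qquad E\tr(A^{-2})=\frac{m(N-1)}{k(k-1)(k-3)} .
\]
The variable $T=\tr(A)$ is the sum of the squared entries of $X$. It is therefore $\chi^2_{mN}$ and independent of $A/T$, which gives
\[
E\{T\tr(A^{-2})\}=\frac{E(T^{-1})}{E(T^{-2})}\,E\tr(A^{-2})=(mN-4)\,E\tr(A^{-2}).
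\]
Using $\tr(M^2)\le\tr(A^{-2})$ and $\lambda\tr(M^2)\le\tr(A^{-1})$ in \eqref{avg}, we conclude that
\[
\Delta\le\frac{N(N-1)}{k(k-1)(k-3)}+\frac3{k-1}\le\frac{4N^2}{(k-3)^3}.\qedhere
\]
\end{proof}

\end{document}
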